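\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\argmin}{argmin}

\title{Fixed-Parameter Splitting for Nonconvex Linearly Constrained Composite Programs: An Exact Replacement for the Last Block Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when a splitting method with fixed parameters can solve all linearly constrained problems whose objective is a smooth nonconvex function plus a convex block-separable one. Call the constraints \emph{tame} if every nonsmooth block is scalar, or has its range inside the joint range of the smooth blocks, or is determined by the constraints. In the tame case, a proximal ADMM with a constant penalty and a full multiplier update at every iteration finds an $\epsilon$-stationary solution in $\mathcal O(\epsilon^{-2})$ iterations. The nonsmooth terms need not be polyhedral or Lipschitz, their domains may be unbounded, and no Slater point is required. In every other case, no consistent time-invariant linear combination of gradient and proximal steps solves all instances, whatever its memory, preconditioners and number of steps per iteration. Tuning the parameters to the instance does not help: a single instance, with a unique stationary point and quadratic growth, defeats every such method that works on smooth equality-constrained test problems. Two variables and one constraint suffice.
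\end{abstract}

\section{Introduction}

This paper studies splitting methods for
\begin{equation}\label{prob}
\phi^*=\inf_{x\in\R^n}\{\phi(x):=f(x)+h(x)\,:\,Ax=b\},\qquad
h(x)=\sum_{t=1}^Bh_t(x_t),\qquad Ax=\sum_{t=1}^BA_tx_t,
\end{equation}
where $x_t\in\R^{n_t}$, $A:\R^n\to\R^l$ is linear and nonzero, $f$ is smooth and possibly nonconvex, and each $h_t$ is closed and convex. Given tolerances $\rho,\eta>0$, we seek a \emph{$(\rho,\eta)$-stationary solution}, meaning a pair $(x,p)$ with
\begin{equation}\label{stat}
\dist\big(0,\nabla f(x)+\partial h(x)+A^*p\big)\le\rho,\qquad \|Ax-b\|\le\eta .
\end{equation}
A pair that satisfies \eqref{stat} with $\rho=\eta=0$ is a \emph{KKT pair}. We write $\epsilon=\min\{\rho,\eta\}$.

The proximal alternating direction method of multipliers (ADMM) alternates between blockwise proximal steps on
\[
\mathcal L_c(x;p)=\phi(x)+\ip{p}{Ax-b}+\frac c2\|Ax-b\|^2
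\]
and the multiplier update $p\leftarrow p+c(Ax-b)$. For nonconvex $f$, its analysis with a constant penalty $c$ usually relies on the \emph{last block condition}: $h_B\equiv0$ and $\Img A_t\subseteq\Img A_B$ for all $t$. Under this condition, $\mathcal O(\epsilon^{-2})$ iterations suffice.

Kong and Monteiro \cite{KM}, and then Maia, Gutman, Monteiro and Silva \cite{MGMS}, removed the condition for Lipschitz $h$ with compact domain and a Slater point. Their methods need $\mathcal O(\epsilon^{-3})$ iterations and drive $c$ to order $1/\eta$. The paper \cite{MGMS} asks whether $c$ can stay bounded, whether the classical multiplier update can be justified, and whether the assumptions on $h$ can be dropped. Behind these questions lies a more basic one. Is the last block condition an artifact of particular algorithms and proofs, or does every method with fixed parameters need something like it?

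\medskip
\noindent\textbf{Contributions:}
We answer this question with a necessary and sufficient condition. Let $S$ be the set of \emph{smooth blocks}, for which $h_t\equiv0$ is prescribed. We call $(A_1,\dots,A_B;S)$ the \emph{coupling} and put $R=\sum_{t\in S}\Img A_t$.

\begin{definition}\label{def:tame}
The coupling is \emph{tame} if every block $t\notin S$ satisfies at least one of the following:
\[
\text{\rm(i)}\ \ n_t=1;\qquad\quad
\text{\rm(ii)}\ \ \Img A_t\subseteq R;\qquad\quad
\text{\rm(iii)}\ \ Ax=0\ \text{ implies }\ x_t=0 .
\]
\end{definition}

We prove that a method with fixed parameters can solve all instances with a given coupling if and only if the coupling is tame. The two directions say the following.
\begin{itemize}
\item For a tame coupling, an ADMM with a constant penalty and the classical multiplier update at every iteration has complexity $\mathcal O(\epsilon^{-2})$, the order that is optimal without constraints \cite{CDHS}. Its parameters depend only on the coupling and the smoothness constant of $f$. In particular, this covers an arbitrary matrix $A$ with arbitrary convex functions of scalar blocks, such as entropies, powers and barriers.
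\item For any other coupling, no consistent stationary method (Definition~\ref{def:method}) solves all instances. This class contains proximal and linearized ADMM, the proximal method of multipliers, primal-dual and three-operator splittings, and their constant-parameter variants with momentum, anchoring, preconditioning or inner loops.
\item The failure occurs on one instance, chosen before the method. When $S=\emptyset$, this instance has the compact domain, Lipschitz $h$ and Slater point assumed in \cite{KM,MGMS}. So in that setting some departure from fixed parameters, such as the growing penalty used there, is unavoidable.
\end{itemize}
Thus, apart from blocks that the constraints already determine, the range inclusion in the last block condition is unnecessary for scalar blocks and necessary for all others.

\medskip
\noindent\textbf{Related Works:}
Nonconvex ADMM under the last block condition is analyzed in \cite{JLMZ,WYZ}, among others. Without it, Zhang and Luo \cite{ZL20,ZL22} obtained $\mathcal O(\epsilon^{-2})$ with fixed parameters when $h$ is the indicator of a box or a polyhedron. Zhang, Pu and Luo \cite{ZPL} extended this to convex sets satisfying a regularity condition. Our algorithm is a version of the Zhang--Luo scheme, and we use their potential function. What is new on this side is an error bound that is uniform over all convex $h_t$. Its proof adapts the exchange argument used for proximity theorems in separable optimization \cite{GS,HS}.

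For general convex $h$, the guarantees known to us use accuracy-dependent or changing parameters. Besides \cite{KM,MGMS}, this includes the parallel ADMM of \cite{MMS} and nonconvex three-operator splitting \cite{YMS}. Li, Deng, Hu and Cui \cite{LDHC} recently reached $\mathcal O(\epsilon^{-5/2})$ with a constant penalty, using a dual regularization parameter of order $1/\epsilon$. They also prove lower bounds for one parametrized family of methods. The oracle lower bounds in \cite{LLX,PZL} limit the speed of arbitrary methods, but do not rule out convergence with fixed parameters.

Earlier negative results on convergence concern particular schemes or particular resources. Multi-block ADMM can diverge on convex problems \cite{CHYY}. Anitescu \cite{An} gave a degenerate nonlinear program with quadratic growth on which no finite penalty makes the augmented Lagrangian locally convex. Ryu \cite{Ryu} and Malitsky and Tam \cite{MT} bound from below the memory of splittings that use each resolvent once. Our model of a method follows \cite{LRP,Ryu}, with no limit on memory or on the number of calls. The last step of our proof is the isolating block argument of Wa\.zewski and Conley \cite{Co}.

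\subsection{Structure of the Paper}
Section~\ref{sec:class} gives the assumptions, defines the class of methods and states the main theorem. Section~\ref{sec:admm} presents the constant penalty ADMM and its complexity, which Section~\ref{sec:admmproof} proves. Section~\ref{sec:hard} states the impossibility theorem, and Section~\ref{sec:hardproof} proves it. Section~\ref{sec:end} discusses the limits of the results. Appendix~\ref{app} contains two facts about affine iterations.

\subsection{Notation, Definitions, and Basic Facts}
Norms are Euclidean unless stated otherwise, $\iota_U$ is the indicator function of a set $U$, and $s_+=\max\{s,0\}$. We write $x_{<t}$, $x_{>t}$ and $x_{-J}$ for the blocks before $t$, after $t$, and outside $J$. A \emph{product subspace} has the form $U=U_1\times\dots\times U_B$, where each $U_t\subseteq\R^{n_t}$ is a subspace and $U_t=\R^{n_t}$ for $t\in S$.

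The spectral radius of a square matrix $M$ is $\sr(M)$. The matrix is \emph{hyperbolic} if it has no eigenvalue of modulus one. It is \emph{semiconvergent} if its powers converge. Equivalently, its eigenvalues lie in the open unit disk, except possibly for a semisimple eigenvalue $1$. If $\sr(M)<1$, then $M$ is a strict contraction in some norm.

We use Hoffman's lemma \cite{Ho}: for each matrix $C$ there is a constant $\kappa_C$ such that
\[
\dist(y,\{e:Ce\le d\})\le\kappa_C\|(Cy-d)_+\|
\]
for all $y$, and all $d$ for which the polyhedron is nonempty.

\section{Assumptions and a Class of Methods}\label{sec:class}

\subsection{Assumptions for Problem \eqref{prob}}
Fix a coupling and a constant $L>0$. An \emph{instance} is a triple $(f,h,b)$ with $b\in\Img A$ such that:
\begin{itemize}
\item[(A1)] each $h_t$ is proper, closed and convex, and $h_t\equiv0$ for $t\in S$;
\item[(A2)] $f$ is differentiable on $\R^n$ and $\nabla f$ is $L$-Lipschitz;
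\item[(A3)] $\phi^*$ is finite.
\end{itemize}

\subsection{Stationary Methods}
A method accesses $f$ and $h$ through oracles of two kinds.
\begin{itemize}
\item[(O1)] The gradient oracle maps $y$ to $\nabla f(y)$.
\item[(O2)] A proximal oracle is specified by sets $J'\subseteq J\subseteq\{1,\dots,B\}$, a scalar $\alpha\ge0$ and a symmetric matrix $G\succ\alpha LI$. It maps $(y,\xi)$ to
\[
\argmin_{u=(u_t)_{t\in J}}\Big\{\alpha f(u,y_{-J})+\sum_{t\in J'}h_t(u_t)+\frac12\ip{u}{Gu}-\ip{\xi}{u}\Big\}.
\]
\end{itemize}
The problem in (O2) is strongly convex, so its solution depends continuously on $(y,\xi)$. A call to (O1) \emph{evaluates $f$} at $y$. A call to (O2) with $\alpha>0$ and output $u$ evaluates $f$ at $(u,y_{-J})$. The optimality conditions give the following \emph{locality property}: the output of a call does not change if $f$ is replaced by another function satisfying (A2) with the same gradient at the evaluation point.

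\begin{definition}\label{def:method}
A \emph{stationary method} has a finite-dimensional state $w$ and a fixed finite list of oracles, at least one of which evaluates $f$. One iteration $w\mapsto T(w)$ calls the oracles in order. Each oracle input, and the new state, is a fixed linear function of $w$, $b$ and the outputs obtained so far in the iteration.

The method is \emph{consistent} if there is a linear map $E$ with the following property. For all data satisfying {\rm(A1)} and {\rm(A2)}, every fixed point of $T$ equals $E(x,\nabla f(x),A^*p)$ for some KKT pair $(x,p)$, and the iteration started at that fixed point evaluates $f$ only at $x$.

The method \emph{solves} an instance if every orbit $w^{k+1}=T(w^k)$ satisfies $\inf_k\|w^{k+1}-w^k\|=0$.
\end{definition}

Three comments on this definition are in order. First, the linear functions and the matrices $G$ are arbitrary. They may encode products with $A$ and $A^*$, projections onto $\{Ax=b\}$, penalty terms and any preconditioner. Second, (O2) includes exact proximal minimization of $\mathcal L_c$ over one block or over all blocks at once. What it excludes is a subproblem that contains both $h$ and the hard constraint $Ax=b$, which is the step that splitting is meant to avoid. Third, consistency says that fixed points encode solutions. The standard methods named in the introduction have this property when the multiplier is kept in $\Img A$.

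\begin{theorem}[Main result]\label{thm:main}
Some consistent stationary method solves every instance with a given coupling if and only if the coupling is tame. In the tame case, the method can be taken to be a proximal ADMM that finds a $(\rho,\eta)$-stationary solution in $\mathcal O(\rho^{-2}+\eta^{-2})$ iterations.
\end{theorem}

The ``if'' part and the rate follow from Lemma~\ref{lem:exch}(a) and Theorem~\ref{thm:admm}. The ``only if'' part follows from Theorem~\ref{thm:hard}.

\section{A Constant Penalty ADMM}\label{sec:admm}

This section isolates the property of $h$ that the analysis needs, and then states the algorithm and its complexity.

We say that $h$ has \emph{exchange constant} $\kappa\ge1/\|A\|$ if for all $x,x'\in\dom h$ there is $y\in\ker A$ with
\begin{equation}\label{exch}
\|x'-x-y\|\le\kappa\|A(x'-x)\|,\qquad h(x+y)+h(x'-y)\le h(x)+h(x').
\end{equation}

\begin{lemma}\label{lem:exch}
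The following statements hold:
\begin{itemize}
\item[(a)] if the coupling is tame, there is a $\kappa$, depending only on the coupling, that is an exchange constant for every $h$ satisfying {\rm(A1)};
\item[(b)] for any coupling, the indicator of a product subspace $U$ has an exchange constant.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $I_1$ be the set of scalar blocks outside $S$, and let $I_2$ be the set of the other blocks outside $S$ that satisfy (ii). Put $d=x'-x$ and consider the system in $e\in\R^n$
\[
Ae=Ad,\qquad \min\{0,d_t\}\le e_t\le\max\{0,d_t\}\ \ (t\in I_1),\qquad e_t=0\ \ (t\in I_2).
\]
It is solvable: start from $d$, set the blocks in $I_2$ to zero, and compensate in the smooth blocks. Its matrix does not depend on $d$, and $e=0$ violates only the equation $Ae=Ad$. By Hoffman's lemma it has a solution with $\|e\|\le\kappa\|Ad\|$.

Let $y=d-e\in\ker A$. For each $t\notin S$ we have $y_t=\theta_td_t$ with $\theta_t\in[0,1]$. This is clear on $I_1$, it holds with $\theta_t=1$ on $I_2$, and it holds with $\theta_t=0$ on the remaining blocks by (iii). Convexity gives $h_t(x_t+\theta_td_t)+h_t(x_t'-\theta_td_t)\le h_t(x_t)+h_t(x'_t)$. Summing over $t\notin S$ proves \eqref{exch}.

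(b) Take $y$ to be the projection of $x'-x$ onto $U\cap\ker A$. The map $A$ is injective on the orthogonal complement of $U\cap\ker A$ in $U$.
\end{proof}

The algorithm centers its proximal terms at a slowly moving anchor $z$, as in \cite{ZL20}. It uses the function
\[
F(x,z,p)=\mathcal L_c(x;p)+L\|x-z\|^2,
\]
which is $L$-strongly convex in $x$.

\medskip
\noindent\textbf{Algorithm A-ADMM} (anchored ADMM). Fix $c>0$ and $\beta\in(0,1]$. Given $(x,z,p)\in\R^n\times\R^n\times\Img A$, one iteration computes:
\begin{enumerate}
\item $p^+=p+c(Ax-b)$;
\item $x_t^+=\argmin_uF\big((x^+_{<t},u,x_{>t}),z,p^+\big)$ for $t=1,\dots,B$;
\item $z^+=z+\beta(x^+-z)$.
\end{enumerate}
It reports the pair $\big(x^+,\ p^++c(Ax^+-b)\big)$.

\medskip
Step 2 consists of calls to (O2) with $\alpha=1$ and $G=2LI+cA_t^*A_t$. At a fixed point, $Ax=b$, $z=x$, and the block optimality conditions say that $(x,p)$ is a KKT pair. So A-ADMM is a consistent stationary method.

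To state its complexity, define
\[
D(z,p)=\min_xF(x,z,p),\qquad \Psi(z)=\min_{Ax=b}\{\phi(x)+L\|x-z\|^2\},\qquad \Phi=F-2D+2\Psi .
\]
Since $D\le F$ and $D\le\Psi$, we have $\Phi\ge\Psi\ge\phi^*$.

\begin{theorem}[A-ADMM Complexity]\label{thm:admm}
Let $(f,h,b)$ be an instance in which $h$ has exchange constant $\kappa$, and let
\begin{equation}\label{params}
0<c\le\frac{L}{36B\|A\|^2},\qquad 0<\beta\le\Big(16+\frac{144L\kappa^2}{c}\Big)^{-1}.
\end{equation}
Then A-ADMM solves the instance. If it starts at $(x^0,z^0,p^0)$ with $x^0\in\dom h$, it reports a $(\rho,\eta)$-stationary solution within
\[
1+\big(\Phi(x^0,z^0,p^0)-\phi^*\big)\max\Big\{\frac{16L}{\beta\rho^2},\ \frac{4}{c\eta^2}\Big\}
\]
iterations.
\end{theorem}

For a tame coupling, the parameters in \eqref{params} are independent of $f$, $h$, $b$ and the tolerances. The theorem does not even assume that a KKT pair exists. The price of this generality is the Hoffman constant $\kappa$, which can be large for an ill-conditioned $A$.

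\section{The Proof of A-ADMM's Complexity (Theorem~\ref{thm:admm})}\label{sec:admmproof}

Let $x(z,p)$ and $x^*(z)$ be the minimizers that define $D(z,p)$ and $\Psi(z)$. The first lemma is the error bound on which the proof rests.

\begin{lemma}\label{lem:eb}
For all $z$ and $p$, we have $\|x(z,p)-x^*(z)\|\le3\kappa\|Ax(z,p)-b\|$.
\end{lemma}

\begin{proof}
Put $x=x^*(z)$, $x'=x(z,p)$ and $s=f+L\|\cdot-z\|^2$. The function $s$ is $L$-strongly convex, and $\nabla s$ is $3L$-Lipschitz. The point $x$ minimizes $s+h$ on $x+\ker A$, and $x'$ minimizes it on $x'+\ker A$. For $y$ as in \eqref{exch}, this gives
\[
\ip{\nabla s(x)}{y}+h(x+y)-h(x)\ge0,\qquad -\ip{\nabla s(x')}{y}+h(x'-y)-h(x')\ge0 .
\]
Adding these inequalities and using \eqref{exch}, we get $\ip{\nabla s(x')-\nabla s(x)}{y}\le0$. Hence
\[
L\|x'-x\|^2\le\ip{\nabla s(x')-\nabla s(x)}{x'-x-y}\le3L\|x'-x\|\,\kappa\|Ax'-b\| .\qedhere
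\]
\end{proof}

Consider one iteration with $x\in\dom h$, and write
\[
\hat x=x(z,p^+),\qquad \hat r=A\hat x-b,\qquad g=\|x^+-z\|,\qquad \Delta=\Phi(x,z,p)-\Phi(x^+,z^+,p^+).
\]
Let $q=f+\frac c2\|A\cdot-b\|^2$, whose gradient is $2L$-Lipschitz, and set $v_t=\nabla_tq(x^+)-\nabla_tq(x^+_{\le t},x_{>t})$. The optimality conditions of step 2 and the strong convexity of $F$ give
\begin{equation}\label{sweep}
v\in\partial_xF(x^+,z,p^+),\qquad \|v\|\le2\sqrt BL\|x^+-x\|,\qquad \|x^+-\hat x\|\le2\sqrt B\|x^+-x\| .
\end{equation}

\begin{lemma}\label{lem:descent}
We have $\Delta\ge\frac L4\|x^+-x\|^2+\frac c2\|\hat r\|^2+\frac{L\beta}2g^2$.
\end{lemma}

\begin{proof}
Put $r=Ax-b$. Step 1 increases $F$ by $c\|r\|^2$. Since $D(z,p)\le F(\hat x,z,p)$, it increases $D$ by at least $c\ip{r}{\hat r}$. So it decreases $\Phi$ by at least
\[
c\|\hat r\|^2-c\|r-\hat r\|^2\ \ge\ c\|\hat r\|^2-9Bc\|A\|^2\|x^+-x\|^2\ \ge\ c\|\hat r\|^2-\frac L4\|x^+-x\|^2,
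\]
where we used $\|x-\hat x\|\le3\sqrt B\|x^+-x\|$ and \eqref{params}.

Step 2 decreases $F$, and hence $\Phi$, by at least $\frac L2\|x^+-x\|^2$.

Step 3 decreases $F$ by $L(2\beta-\beta^2)g^2\ge L\beta g^2$. Let $x'=x(z^+,p^+)$. Using $x'$ as a trial point for $D(z,p^+)$ and $x^*(z)$ as a trial point for $\Psi(z^+)$, we find
\[
\big[D(z^+,p^+)-D(z,p^+)\big]-\big[\Psi(z^+)-\Psi(z)\big]\ge2L\ip{x^*(z)-x'}{z^+-z}.
\]
Strong convexity gives $\|x'-\hat x\|\le2\|z^+-z\|=2\beta g$, and Lemma~\ref{lem:eb} gives $\|x^*(z)-\hat x\|\le3\kappa\|\hat r\|$. So step 3 decreases $\Phi$ by at least
\[
L\beta g^2-8L\beta^2g^2-12L\beta\kappa g\|\hat r\|
\ \ge\ L\beta g^2-L\beta^2\Big(8+\frac{72L\kappa^2}c\Big)g^2-\frac c2\|\hat r\|^2
\ \ge\ \frac{L\beta}2g^2-\frac c2\|\hat r\|^2 .
\]
Adding the three estimates proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:admm}:}
Let $\hat p=p^++c(Ax^+-b)$ and $u=v-2L(x^+-z)$. By \eqref{sweep}, $u\in\nabla f(x^+)+\partial h(x^+)+A^*\hat p$. The bounds \eqref{params} and $\kappa\|A\|\ge1$ imply $1/\beta\ge2B$. Lemma~\ref{lem:descent} and \eqref{sweep} then give
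\[
\|u\|^2\le8BL^2\|x^+-x\|^2+8L^2g^2\le\frac{16L}\beta\Delta,\qquad
\|Ax^+-b\|^2\le2\|\hat r\|^2+8B\|A\|^2\|x^+-x\|^2\le\frac4c\Delta .
\]
The values of $\Delta$ over all iterations sum to at most $\Phi(x^0,z^0,p^0)-\phi^*$, which proves the iteration bound. From any state, one iteration leads into $\dom h$. So $\Delta\to0$ along every orbit, and the changes in $x$, $z$ and $p$ tend to zero.\hfill$\square$

\section{An Instance That Defeats Every Stationary Method}\label{sec:hard}

This section states the negative half of Theorem~\ref{thm:main} in a stronger form.

\begin{theorem}[Impossibility]\label{thm:hard}
Assume that the coupling is not tame. There are product subspaces $U^0,U^1$ and an instance $(\bar f,\bar h,0)$, depending only on the coupling and on $L$, with the following properties.
\begin{itemize}
\item[(a)] For $t\notin S$, the domain of $\bar h_t$ is the unit ball, and $\bar h_t$ is Lipschitz on it. The objective vanishes at $0$ and is at least $\frac L4\|x\|^2$ on $\ker A$. Every KKT pair has $x=0$ and $A^*p=0$.
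\item[(b)] Call an instance a \emph{test instance} if $b=0$ and $h\in\{0,\iota_{U^0},\iota_{U^1}\}$. Let a consistent stationary method solve all test instances. Then, on $(\bar f,\bar h,0)$, every neighborhood of its unique fixed point $w=0$ contains an entire orbit with $\inf_k\|w^{k+1}-w^k\|>0$.
\end{itemize}
\end{theorem}

Several remarks explain the statement. First, test instances are smooth problems with linear equality constraints only. Some such requirement is needed, because a method tailored to $(\bar f,\bar h,0)$ could simply output the origin. It is also easy to meet. By Lemma~\ref{lem:exch}(b) and Theorem~\ref{thm:admm}, A-ADMM solves all test instances whenever $c$ is small and $\beta$ is small relative to $c$. Each of these parameter choices fails on $(\bar f,\bar h,0)$.

Second, the failure is local, so a warm start gives no guarantee. Moreover, if some orbit does converge, then one arbitrarily small error in the state, made late enough, moves it onto an orbit that does not.

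Third, the smallest case is $B=1$, $n=2$, $S=\emptyset$, with the single constraint that the second coordinate be zero. Since projection onto that constraint is linear, this case also covers three-operator splittings such as \cite{DY}.

That case shows the mechanism. Let $h$ be the indicator of the line spanned by $(1,\sigma)$, and let $f$ be concave along the first axis near the origin. For $\sigma=0$ the origin is a local maximizer, and we show that a convergent method must be repelled from it at a geometric rate. For $\sigma>0$ the origin is the only feasible point, so the method should be attracted to it. But the iteration matrix is continuous in $\sigma$, so the repulsion persists for small $\sigma$. The instance $(\bar f,\bar h,0)$ reproduces a dense family of these situations at smaller and smaller scales.

\section{The Proof of the Impossibility Theorem (Theorem~\ref{thm:hard})}\label{sec:hardproof}

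Dividing the objective by $L$, we may assume that $L=1$. Throughout this section $b=0$. Let
\[
\mathcal K=\{x\in\ker A: x_t=0\text{ for all }t\notin S\}.
\]

\subsection{A Family of Quadratic Models}

\begin{lemma}\label{lem:geom}
There are a unit vector $\nu\perp\mathcal K$ and product subspaces $U^\sigma$, $\sigma\in[0,1]$, with the following properties:
\begin{itemize}
\item[(a)] each block of $U^\sigma$ has a basis that depends affinely on $\sigma$;
\item[(b)] $U^0\cap\ker A=\mathcal K\oplus\spn(\nu)$;
\item[(c)] for $\sigma>0$, we have $U^\sigma\cap\ker A=\mathcal K$ and $AU^\sigma=\Img A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau\notin S$ be a block that violates (i), (ii) and (iii). Let $\bar A$ be $A$ followed by the orthogonal projection onto $R^\perp$. Call a vector \emph{pure} if it is supported on one block outside $S$.

Choose pure vectors $v_1,\dots,v_m$, supported on blocks other than $\tau$, whose images form a basis of $\sum_{t\ne\tau}\Img\bar A_t$. For $0\le j\le m$, put
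\[
W_j=\spn(\bar Av_1,\dots,\bar Av_j),\qquad Z_j=\{u\in\R^{n_\tau}:\bar A_\tau u\in W_j\}.
\]
Since (ii) fails, $Z_0\ne\R^{n_\tau}$. Since (iii) fails, $Z_m\ne\{0\}$. Also $\dim Z_j\le\dim Z_{j-1}+1$. As $n_\tau\ge2$, the first nonzero $Z_j$ is therefore a proper subspace. Fix this $j$, and choose pure vectors $e,e'$ on block $\tau$ with $0\ne e\in Z_j$ and $e'\notin Z_j$.

The vectors $\bar Av_1,\dots,\bar Av_j,\bar Ae'$ are independent. Complete them to a basis of $\Img\bar A$ with the images of pure vectors $v'_1,\dots,v'_{m'}$. Let $U^\sigma$ be spanned by the smooth blocks together with
\begin{equation}\label{basis}
v_1,\dots,v_j,\qquad v'_1,\dots,v'_{m'},\qquad e+\sigma e' .
\end{equation}
Since $\bar Ae\in W_j$, the map $\bar A$ sends \eqref{basis} to a basis of $\Img\bar A$ when $\sigma>0$. This proves (c).

For $\sigma=0$ the vectors \eqref{basis} are still independent. Indeed, suppose that $e$ is a combination of the others. Applying $\bar A$ shows that no $v'_i$ occurs in it. Then $e$ is supported off block $\tau$, a contradiction. This proves (a). The images of \eqref{basis} now have rank one less than their number, so $U^0\cap\ker A$ contains $\mathcal K$ with codimension one. This proves (b).
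\end{proof}

For a function $\psi:\R\to\R$ with $\psi(0)=0$ and $1$-Lipschitz derivative, define
\[
f_\psi(x)=\tfrac12\|x-\ip\nu x\nu\|^2+\psi(\ip\nu x).
\]
This function satisfies (A2). By Lemma~\ref{lem:geom}(b),
\begin{equation}\label{kkt0}
\text{every KKT pair of }(f_\psi,\iota_{U^0},0)\text{ has }x=s\nu\text{ with }\psi'(s)=0 .
\end{equation}
For $a\in[-1,1]$, write $f_a$ for $f_\psi$ with $\psi(s)=as^2/2$.

Now fix a consistent stationary method that solves all test instances. On $(f_a,\iota_{U^\sigma},0)$ its iteration is a linear map $M(a,\sigma)$. Each proximal call minimizes a strongly convex quadratic over a subspace with a basis affine in $\sigma$. So the entries of $M(a,\sigma)$ are rational functions of $(a,\sigma)$ without poles on $[-1,1]\times[0,1]$. Let $M_*$ be the iteration matrix on $(f_{1/2},0,0)$.

\begin{lemma}\label{lem:convex}
The matrix $M(\frac12,0)$ is semiconvergent. Moreover, $\sr(M(\frac12,1))<1$ and $\sr(M_*)<1$.
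\end{lemma}

\begin{proof}
All three matrices come from test instances, so they are semiconvergent by Lemma~\ref{lem:lin}. In the last two instances, every KKT pair has $x=0$. Its multiplier is orthogonal to $AU^1$ in the first of them and to $A\R^n$ in the second. Both spaces equal $\Img A$, so $A^*p=0$. By consistency the only fixed point is $0$, so $1$ is not an eigenvalue.
\end{proof}

\subsection{A Convergent Method Is Repelled by Local Maximizers}

\begin{lemma}\label{lem:repel}
There is $a\in[-\frac12,0)$ with $\sr(M(a,0))>1$.
\end{lemma}

\begin{proof}
\emph{Choice of $a$.} For $a\ne0$, consistency and \eqref{kkt0} show that every fixed point of $M(a,0)$ evaluates $f$ only at the origin. There all the $f_a$ have zero gradient. By the locality property, the fixed space $\mathcal F=\ker(I-M(a,0))$ is the same for all $a\ne0$.

Let $\tilde M(a)$ be the map induced by $M(a,0)$ on the quotient by $\mathcal F$. For $a\neq0$, the eigenvalue $1$ of $M(a,0)$ is semisimple or absent exactly when $\det(I-\tilde M(a))\ne0$. This determinant is rational in $a$, and it is nonzero at $a=\frac12$ by Lemma~\ref{lem:convex}. Fix $a\in[-\frac12,0)$ at which it is nonzero, and suppose for contradiction that $\sr(M(a,0))\le1$.

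\emph{A double well.} Put $s_a=1-2a>1$ and define $\psi$ by $\psi(0)=0$ and
\[
\psi'(s)=as\quad(|s|\le1),\qquad\qquad \psi'(s)=\tfrac12(s\mp s_a)\quad(\pm s\ge1).
\]
Then $(f_\psi,\iota_{U^0},0)$ is a test instance. Let $T$ be its iteration map. By \eqref{kkt0}, its KKT pairs can occur only at $x^{(0)}=0$ and $x^{(\pm)}=\pm s_a\nu$.

The function $f_\psi$ has three quadratic pieces, and each of these points lies in the interior of its own piece. Extend each piece to a quadratic on $\R^n$, and let $T_0,T_+,T_-$ be the resulting affine iteration maps, with the same $h$. Then $T_0=M(a,0)$. The maps $T_\pm$ have linear part $M(\frac12,0)$ and come from test instances, so they have fixed points by Lemma~\ref{lem:pwa}.

Each call made by $T$ returns the same output as for one of the three quadratics, namely one whose evaluation point falls in its own piece. Hence $T$ is continuous and piecewise affine.

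By consistency, every point of $\Fix T_j$ evaluates $f$ only at $x^{(j)}$. The evaluation points of $T_j$ are affine functions of the state. By the locality property there is therefore $\bar r>0$ with
\begin{equation}\label{agree}
T(w)=T_j(w)\quad\text{whenever}\quad\dist(w,\Fix T_j)<\bar r,\qquad j\in\{0,+,-\}.
\end{equation}
Consistency and locality also show that $\Fix T$ is the disjoint union of the three nonempty sets $\Fix T_j$.

\emph{Three attractors.} Suppose that $M(a,0)$ had an eigenvalue $\lambda\ne1$ of modulus one. By Lemma~\ref{lem:lin}, it would have arbitrarily small orbits with steps bounded below. By \eqref{agree} these would be orbits of $T$, which is impossible. So $M(a,0)$ is semiconvergent, as is $M(\frac12,0)$.

Together with \eqref{agree}, this gives $\delta>0$ such that every orbit of $T$ that comes within distance $\delta$ of $\Fix T_j$ converges to a point of $\Fix T_j$. Thus the three sets
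\[
\mathcal B_j=\{w:\ T^k(w)\text{ converges to a point of }\Fix T_j\}
\]
are open, disjoint and nonempty. Since the method solves the instance, Lemma~\ref{lem:pwa} shows that every orbit comes within distance $\delta$ of $\Fix T$. So the sets $\mathcal B_j$ cover the state space, which contradicts its connectedness.
\end{proof}

\begin{lemma}\label{lem:hyp}
There is a rational pair $(a,\sigma)\in[-\frac12,0)\times(0,1]$ such that $M(a,\sigma)$ is hyperbolic and $\sr(M(a,\sigma))>1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:repel} and continuity, $\sr(M(a,\sigma))>1$ on a nonempty open subset of $(-\frac12,0)\times(0,1)$. If $M=M(a,\sigma)$ has an eigenvalue $\lambda$ of modulus one, then $\lambda\bar\lambda=1$ is an eigenvalue of $M\otimes M$. The rational function $\det(I-M\otimes M)$ is nonzero at $(\frac12,1)$ by Lemma~\ref{lem:convex}. It is therefore nonzero at some rational point of that open set.
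\end{proof}

\subsection{Construction of the Instance}

The construction does not involve the method. Let $(a_i,\sigma_i)_{i\ge1}$ list the rational pairs in $[-\frac12,0)\times(0,1]$, each infinitely often. On $\ker A$, the seminorm $\max_t\dist(x_t,U_t^{\sigma_i})$ vanishes only on $\mathcal K$, by Lemma~\ref{lem:geom}(c). Since $\nu\perp\mathcal K$, there is $\gamma_i\in(0,1]$ with
\begin{equation}\label{gamma}
\max_{t\notin S}\dist(x_t,U_t^{\sigma_i})\ge\gamma_i|\ip\nu x|\qquad\text{for all }x\in\ker A .
\end{equation}
Put $\varepsilon_i=2^{-i}\gamma_i/10$, $\omega_1=1$ and $\omega_{i+1}=\varepsilon_i^8\omega_i$. Define the intervals
\[
I_i=[\varepsilon_i^4\omega_i,\ \varepsilon_i^2\omega_i],\qquad
I_i^+=[\tfrac14\varepsilon_i^4\omega_i,\ 4\varepsilon_i^2\omega_i].
\]
Since $I_i^+\subset(\varepsilon_i^6\omega_i,\omega_i)$, the intervals $I_i^+$ are disjoint.

Let $\bar\psi(0)=0$, and let $\bar\psi'$ be the odd continuous function that equals $a_is$ on $I_i$, equals $s/2$ on $[0,\infty)\setminus\bigcup_iI_i^+$, and is affine on each of the two components of $I_i^+\setminus I_i$. On these components its slopes are $(8a_i-1)/6$ and $(2-a_i)/3$. Hence $\bar\psi'$ is $1$-Lipschitz and $|\bar\psi'(s)|\le|s|$. Set $\bar f=f_{\bar\psi}$ and, for $t\notin S$,
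\begin{equation}\label{hbar}
\bar h_t(u)=\iota_{\{\|u\|\le1\}}(u)+\sum_{i\ge1}\omega_i\big(\dist(u,U_t^{\sigma_i})-\varepsilon_i^6\omega_i\big)_+ .
\end{equation}
Each $\bar h_t$ is convex, nonnegative and $2$-Lipschitz on the unit ball, and $\bar h_t(0)=0$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:hard}(a):}
We claim that
\begin{equation}\label{radial}
\ip{\nabla\bar f(x)}{x}+\bar h(x)\ge\tfrac12\|x\|^2\qquad\text{for all }x\in\ker A .
\end{equation}
With $s=\ip\nu x$, it suffices to show that $s\bar\psi'(s)+\bar h(x)\ge s^2/2$. This is clear if $|s|$ lies in no $I_i^+$. If $|s|\in I_i^+$, then $\gamma_i|s|\ge2\varepsilon_i^6\omega_i$. So \eqref{gamma} and \eqref{hbar} give
\[
\bar h(x)\ge\frac{\omega_i\gamma_i|s|}2\ge\frac{\gamma_is^2}{8\varepsilon_i^2}\ge2s^2,
\]
while $s\bar\psi'(s)\ge-s^2$. This proves the claim.

For a KKT pair $(x,p)$, the subgradient inequality at the origin reads $0\ge\bar h(x)+\ip{\nabla\bar f(x)}x$. So $x=0$ by \eqref{radial}. Each term of the sum in \eqref{hbar} vanishes near the origin, so $\bar h(x)=o(\|x\|)$ and $\partial\bar h(0)=\{0\}$. Thus $A^*p=0$.

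Finally, let $x\in\ker A\cap\dom\bar h$. By convexity and \eqref{radial}, the derivative of $\lambda\mapsto(\bar f+\bar h)(\lambda x)$ is at least
\[
\ip{\nabla\bar f(\lambda x)}{x}+\bar h(\lambda x)/\lambda\ \ge\ \lambda\|x\|^2/2
\]
for almost every $\lambda\in(0,1)$. Integrating gives the quadratic growth, and hence (A3).\hfill$\square$

\subsection{Trapping an Orbit between Two Scales}

Let $T$ now be the iteration map on $(\bar f,\bar h,0)$. It is continuous. By consistency and part (a), its only fixed point is $0$. For $r>0$, the rescaled map $T^{[r]}(w)=T(rw)/r$ is the iteration map for the data
\[
f^r=\bar f(r\,\cdot)/r^2,\qquad h^r=\bar h(r\,\cdot)/r^2 .
\]
We use the two scales $r_i=\varepsilon_i^3\omega_i$ and $r_i'=\varepsilon_i^7\omega_i$.

\begin{lemma}\label{lem:blow}
Let $i\to\infty$ along the indices for which $(a_i,\sigma_i)$ equals a fixed pair $(a,\sigma)$. Then $T^{[r_i]}\to M(a,\sigma)$ and $T^{[r'_i]}\to M_*$, uniformly on bounded sets.
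\end{lemma}

\begin{proof}
First let $r=r_i$. Then $\bar\psi'(rs)/r=as$ for $\varepsilon_i\le|s|\le1/\varepsilon_i$, and $|\bar\psi'(rs)/r|\le|s|$ for all $s$. So $f^r\to f_a$ and $\nabla f^r\to\nabla f_a$ uniformly on bounded sets.

For $\|u\|\le1/\varepsilon_i$, the indicator and the terms of index less than $i$ in \eqref{hbar} contribute nothing to $h_t^r(u)$. Hence, for $t\notin S$,
\begin{equation}\label{hr}
0\le h^r_t(u)-\varepsilon_i^{-3}\big(\dist(u,U_t^\sigma)-\varepsilon_i^3\big)_+\le2\varepsilon_i^5\|u\| .
\end{equation}

Consider an oracle (O2) with a convergent sequence of inputs. Its objectives are uniformly strongly convex and $h^r\ge h^r(0)=0$. So the outputs are bounded, and so are their $h^r_t$-values for $t\in J'$. By \eqref{hr}, any cluster point $u$ of the outputs satisfies $u_t\in U^\sigma_t$ for $t\in J'$. Also by \eqref{hr}, $h_t^r\to0$ pointwise on $U_t^\sigma$. Passing to the limit in the minimality inequality shows that $u$ is the output of the same oracle for $(f_a,\iota_{U^\sigma})$.

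By induction over the calls, $w_i\to w$ implies $T^{[r_i]}(w_i)\to M(a,\sigma)w$. This is equivalent to uniform convergence on bounded sets.

Now let $r=r'_i$. The interval $[\omega_{i+1},\varepsilon_i^6\omega_i]$ meets no $I_j^+$, so $\bar\psi'(rs)/r=s/2$ for $\varepsilon_i\le|s|\le1/\varepsilon_i$. For $\|u\|\le1/\varepsilon_i$, only the terms of index greater than $i$ contribute to $h_t^r(u)$, so $0\le h_t^r(u)\le2\varepsilon_i\|u\|$. The same argument gives the limit $M_*$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:hard}(b):}
Take $(a,\sigma)$ from Lemma~\ref{lem:hyp}, and let $M=M(a,\sigma)$. Split states as $w=w_u+w_s$ along the unstable and stable subspaces of $M$. The unstable subspace is nontrivial. Choose norms $|\cdot|$ on these subspaces and $\theta\in(0,\frac12)$ such that
\[
|Mw_u|\ge(1+2\theta)|w_u|,\qquad |Mw_s|\le(1-2\theta)|w_s| .
\]
By Lemma~\ref{lem:convex}, we can also choose a norm $|\cdot|_*$ in which $M_*$ is a strict contraction. Define
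\[
\mathcal N=\{w:|w_u|\le r_i,\ |w_s|\le r_i\},\qquad \mathcal C=\{w:|w|_*<r_i'\}.
\]
By Lemma~\ref{lem:blow} and $r'_i/r_i\to0$, there are arbitrarily large $i$ for which the following hold:
\begin{itemize}
\item[(1)] if $w\in\mathcal N$, then $|T(w)_s|<r_i$;
\item[(2)] if $w\in\mathcal N$ and $|w_u|=r_i$, then $T(w)\notin\mathcal N$;
\item[(3)] $T(\mathcal C)\subseteq\mathcal C\subseteq\mathcal N$.
\end{itemize}

Let $\mathcal O_1$ be the set of $w\in\mathcal N$ whose orbit leaves $\mathcal N$. Let $\mathcal O_2$ be the set of $w\in\mathcal N$ whose orbit stays in $\mathcal N$ forever and enters $\mathcal C$. These sets are disjoint. The first is nonempty by (2), and the second contains $0$. The set $\mathcal O_1$ is relatively open in $\mathcal N$, because $T$ is continuous and $\mathcal N$ is closed.

The set $\mathcal O_2$ is relatively open as well. Indeed, let $w\in\mathcal O_2$, and choose $k\ge1$ with $T^k(w)\in\mathcal C$. By (1) and (2), the points $T(w),\dots,T^k(w)$ lie in the interior of $\mathcal N$. So for every $w'\in\mathcal N$ near $w$, the first $k$ iterates stay in $\mathcal N$ and $T^k(w')\in\mathcal C$. By (3), $w'\in\mathcal O_2$.

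Since $\mathcal N$ is connected, some $w^0\in\mathcal N$ belongs to neither set. Its orbit stays in the compact set $\mathcal N\setminus\mathcal C$, which contains no fixed point. So $\|T(w)-w\|$ is bounded below by a positive constant along this orbit. Finally, $\mathcal N$ shrinks to $\{0\}$ as $i\to\infty$.\hfill$\square$

\section{Concluding Remarks}\label{sec:end}

Theorem~\ref{thm:main} settles the existence of fixed-parameter methods for every coupling. For tame couplings, a constant penalty, the classical multiplier update and the rate $\mathcal O(\epsilon^{-2})$ are all available together, with no condition on $h$ beyond convexity and block separability. For the other couplings, Theorem~\ref{thm:hard} shows that there is no instance-dependent threshold beyond which fixed parameters are guaranteed to work.

The impossibility theorem has three limits. First, it does not cover time-varying or adaptive rules, such as a growing penalty, vanishing steps, lengthening inner loops or averaging of iterates. The method of \cite{MGMS} shows that such rules can succeed. Second, it produces nonconvergent orbits arbitrarily near the solution, but does not assert that most initial states fail. Third, the functions $\bar f$ and $\bar h$ have infinitely many pieces. We do not know whether a single semialgebraic instance can play the same role.

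\appendix
\section{Technical Results on Affine Iterations}\label{app}

\begin{lemma}\label{lem:lin}
If a real matrix $M$ is not semiconvergent, then some orbit $w^k=M^kw^0$ satisfies $\inf_k\|w^{k+1}-w^k\|>0$. If $M$ has an eigenvalue $\lambda\ne1$ with $|\lambda|=1$, such an orbit can be found inside any neighborhood of $0$.
\end{lemma}

\begin{proof}
Let $Mv=\lambda v$ with $v\neq0$, $|\lambda|\ge1$ and $\lambda\ne1$, and take $v$ real if $\lambda$ is real. The orbit $w^k=\operatorname{Re}(\lambda^kv)$ has steps $\operatorname{Re}(\lambda^k(\lambda-1)v)$. These are bounded below. This is clear for real $\lambda$, and otherwise it holds because $\operatorname{Re}v$ and $\operatorname{Im}v$ are independent. If $|\lambda|=1$, the orbit is bounded and can be rescaled.

In the remaining case there is a Jordan block at $1$. Then some $w^0$ satisfies $(M-I)w^0=v\ne0$ with $Mv=v$, and every step equals $v$.
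\end{proof}

The next lemma is the standard error bound for piecewise affine maps.

\begin{lemma}\label{lem:pwa}
Let $T$ be affine on each of finitely many closed polyhedra that cover the space. For every $\delta>0$ there is $\zeta>0$ such that $\|T(w)-w\|<\zeta$ implies that $T$ has a fixed point at distance less than $\delta$ from $w$.
\end{lemma}

\begin{proof}
If a polyhedron contains no fixed point, then its image under $w\mapsto T(w)-w$ is a closed polyhedron that misses $0$. So $\|T(w)-w\|$ is bounded below on it. If it contains a fixed point, Hoffman's lemma bounds the distance from its points $w$ to its fixed points by a constant times $\|T(w)-w\|$.
\end{proof}

\end{document}
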